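\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheom}{Theorem}
\newtheorem{theom}{Theorem}[section]
\newtheorem{propn}[theom]{Proposition}
\newtheorem{lmm}[theom]{Lemma}
\newtheorem{defn}[theom]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CA}{\mathcal{C}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\RepFl}{RepFl}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}
\title{The Composition Algebra and the Composition Monoid\\ of Quivers with Oriented Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S. Wolf proved that the generic composition algebra of a quiver, specialised at $q=0$, is the monoid algebra of the composition monoid for Dynkin quivers and oriented cycles, and that this fails for acyclic extended Dynkin quivers. We decide the question for every quiver. The natural map is an isomorphism if and only if each connected component is a Dynkin quiver, an oriented cycle, or reversible, meaning that any two adjacent vertices are joined by arrows in both directions. Most reversible quivers are wild. For all of them we give explicit defining relations.

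The same list describes the quivers for which all of G. Lusztig's simple perverse sheaves have constant coefficients, and those for which all general quiver flag varieties are irreducible.
\end{abstract}

\section{Introduction}

By work of C. M. Ringel \cite{Ri1} and J. Green \cite{Gr}, counting composition series of representations of a quiver $Q$ over finite fields produces, up to a twist, the positive part of a quantised Kac-Moody algebra. Without the twist one obtains the generic composition algebra $\CA_q(Q)$, in which $q$ may be set to zero. M. Reineke \cite{Re1,Re2} found a geometric counterpart of this specialisation. The representations admitting a composition series of a given type form an irreducible variety, and these varieties form a monoid $\CM(Q)$. The two constructions are compared by the map
\[ \Phi\colon \CA_0(Q)\rightarrow\Q\CM(Q) \]
which matches their generators.

For Dynkin quivers $\Phi$ is an isomorphism \cite{Re1,Wo}. A. Hubery \cite{Hu} discovered that it has a kernel for the Kronecker quiver. S. Wolf \cite{Wo} showed that $\Phi$ is an isomorphism for oriented cycles, and computed its non-zero kernel for all acyclic extended Dynkin quivers. The monoid of an oriented cycle has also been studied by B. Deng, J. Du and A. Mah \cite{DD,DDM}. None of these results treats a wild quiver.

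The aim of this paper is to find all quivers for which $\Phi$ is an isomorphism. Exactly one family has to be added to those of S. Wolf. We call $Q$ \textbf{reversible} if, whenever there is an arrow $i\to j$, there is also an arrow $j\to i$. The numbers of arrows in the two directions may differ. Every symmetric generalised Cartan matrix without an entry $-1$ comes from a reversible quiver.

That $\Phi$ is well-defined is a short consequence of G. Lusztig's construction of the canonical basis, and we include the argument among the preliminaries. The work then falls into three parts. First, we prove a family of commutation relations in $\CA_0(Q)$, extending the higher order Serre relations of \cite[chapter 7]{Lu3} at $q=0$. Secondly, we show that for a reversible quiver they imply all relations of $\CM(Q)$. As in \cite{Re2} we use tangent spaces and generic smoothness. The additional ingredient is the Lagrangian property of orbital varieties, which separates the two ends of an arrow lying on a cycle of length two. Thirdly, we construct a disconnected general quiver flag variety for every quiver outside the list, the main case being a reduction from three vertices to $\widetilde E_7$.

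G. Lusztig \cite{Lu2} showed that in affine type the canonical basis involves only constant local systems for the oriented cycle, whereas non-constant ones occur for acyclic orientations. Our proof settles this alternative for all quivers as well.

\subsection*{Outline}
Section 2 fixes notation and ends with the main theorems. Section 3 contains the commutation relations and section 4 the reversible case. In section 5 we deal with the remaining quivers and complete the classification.

\section{Preliminaries}

\subsection{Quivers and Words}
Quivers are finite and have no loops. This loses nothing compared with \cite{Wo}, where only simples without self-extensions are used as generators, so that vertices with loops can be deleted. We write $a_{ij}$ for the number of arrows $i\to j$. The Euler form is given by $\langle\epsilon_i,\epsilon_j\rangle=\delta_{ij}-a_{ij}$. A word $w=i_1\cdots i_n$ in the vertices has dimension vector $|w|=\sum_k\epsilon_{i_k}$.

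\begin{defn}
A word $X$ is \textbf{$i$-balanced} if, for every factorisation $X=X'X''$,
\[ \langle\epsilon_i,|X'|\rangle\ge0\qquad\text{and}\qquad\langle|X''|,\epsilon_i\rangle\ge0. \]
\end{defn}

\subsection{Quiver Flags and the Composition Monoid}
Let $K$ be an algebraically closed field, $w=i_1\cdots i_n$ a word and $V=\bigoplus V_i$ a graded vector space of dimension vector $d=|w|$. The group $\GL_d$, with Lie algebra $\g$, acts on the space $\Rep(d)$ of representations $x=(x_\alpha)$ on $V$. A flag of type $w$ of $x$ is a chain of subrepresentations $V=F_0\supset\dots\supset F_n=0$ with $F_{k-1}/F_k\cong S_{i_k}$. These flags form a projective variety $\Fl_w(x)$.

The pairs $(x,F)$ form a vector bundle $\RepFl(w)$ over the product of the complete flag varieties of the $V_i$. The projection $\pi_w$ to $\Rep(d)$ is projective, and its image $\A_w$ is closed and irreducible. The composition monoid $\CM(Q)$ consists of the varieties $\A_w$, with product $\A_w*\A_{w'}=\A_{ww'}$.

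For calculations we fix a basis $e_1,\dots,e_n$ with $e_k\in V_{i_k}$ and the standard flag $F_k=\langle e_{k+1},\dots,e_n\rangle$. The representations stabilising it form a linear subspace $E_w$, and $\A_w=\GL_d\cdot E_w$.

\subsection{Generic Composition Algebra and Canonical Basis}
The algebra $\CA_q(Q)$ is the quotient of the free $\Q[q]$-algebra on generators $u_i$ by all relations which hold between the simples in the Hall algebra over $\mathbb F$, at $q=|\mathbb F|$, for almost all finite fields $\mathbb F$. Where Hall polynomials exist, this is the algebra of \cite{Wo}. Its graded parts are torsion-free, hence free of finite rank. We put $\CA_0(Q)=\CA_q(Q)/q\CA_q(Q)$ and $u_w=u_{i_1}\cdots u_{i_n}$.

Let $v^2=q$ and let $U^+$ be the positive part of the quantised enveloping algebra over $\Q(v)$, with generators $\theta_i$. By \cite{Ri1,Gr}, $\CA_q(Q)\otimes\Q(v)$ is identified with $U^+$ via
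\[ \theta_{i_1}\cdots\theta_{i_n}=v^{s(w)}u_w,\qquad s(w)=\sum_{k<l}\langle\epsilon_{i_k},\epsilon_{i_l}\rangle. \]

Now let $K$ be $\C$ or $\overline{\mathbb F}_p$. By the decomposition theorem \cite{BBD}, $\mathcal L_w=R\pi_{w*}\overline\Q_\ell$ is a direct sum of shifted simple perverse sheaves. Let $\B_d$ be the set of those occurring for some word with $|w|=d$, and let $\B=\coprod\B_d$. Let $\mathcal K_d$ be the $\Q(v)$-vector space with basis $\B_d$, where the shift $[-1]$ acts as $v$. G. Lusztig (\cite{Lu1}, \cite[chapters 13 and 14]{Lu3}) proved that there is an isomorphism $U^+_d\cong\mathcal K_d$ sending $\theta_{i_1}\cdots\theta_{i_n}$ to $\mathcal L_w[\dim\RepFl(w)]$. The preimage of $\B_d$ is the canonical basis, which does not depend on $K$.

The sum $s(w)+\dim\RepFl(w)=\sum_i d_i(d_i-1)$ depends only on $d$. After rescaling by a power of $v$ we may therefore identify $u_w$ with the class of $\mathcal L_w$. We write $\IC(\A)$ for the intersection complex of $\A$ with constant coefficients.

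\begin{propn}\label{phi}
The rule $u_w\mapsto\A_w$ defines a surjective homomorphism $\Phi\colon\CA_0(Q)\to\Q\CM(Q)$. We have $\IC(\A)\in\B$ for all $\A\in\CM(Q)$, and
\[ \dim(\ker\Phi)_d=|\B_d|-|\CM(Q)_d|. \]
Whether $\A_w=\A_{w'}$ does not depend on $K$.
\end{propn}
\begin{proof}
The equality $\A_w=\A_{w'}$ is unaffected by extensions of algebraically closed fields, so we may take $K=\C$ or $\overline{\mathbb F}_p$. Put $\mathcal I_\A=\IC(\A)[-\dim\A]$, so that $\mathbb H^0(\mathcal I_\A)\ne0$. On a dense open subset of $\A_w$ the sheaf $\pi_{w*}\overline\Q_\ell$ is a semisimple local system with a non-zero section. Hence $\mathcal I_{\A_w}$ is a direct summand of $\mathcal L_w$.

The hypercohomology of $\mathcal L_w$ is the cohomology of a product of flag varieties. It lives in even non-negative degrees and is one-dimensional in degree zero. Thus the coefficient of $\mathcal I_\A$ in $u_w$ lies in $1+q\N[q]$ if $\A=\A_w$, and in $q\N[q]$ otherwise. Evaluating these coefficients at $q=0$ gives a linear map on $\CA_0(Q)$ with $u_w\mapsto\A_w$, which is clearly multiplicative and surjective. The dimension formula holds because $\CA_q(Q)_d$ has rank $|\B_d|$.

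Let $h$ be the linear form on $\mathcal K_d$ given by $h(b)=\sum_k\dim\mathbb H^k(b)v^k$. Its values on the spanning set $\{u_w\}$ do not depend on $K$. If $u_w=\sum m_bb$, then $\IC(\A_w)$ is the only $b\in\B_d$ for which $m_bh(b)$ has non-zero constant term. This description is independent of $K$.
\end{proof}

From now on we take $K=\C$.

\subsection{Main Theorems}

\begin{mtheom}\label{main1}
For a finite quiver $Q$ without loops the following are equivalent.
\begin{enumerate}
\item[(1)] $\Phi\colon\CA_0(Q)\to\Q\CM(Q)$ is an isomorphism.
\item[(2)] Every connected component of $Q$ is a Dynkin quiver, an oriented cycle or reversible.
\item[(3)] $\B=\{\IC(\A)\mid\A\in\CM(Q)\}$.
\item[(4)] Every element of $\B$ is an intersection complex with constant coefficients.
\item[(5)] For every word $w$, the variety $\Fl_w(x)$ is irreducible for general $x\in\A_w$.
\end{enumerate}
\end{mtheom}

By proposition \ref{phi}, the equivalence of (1) and (2) then holds over every algebraically closed field.

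\begin{mtheom}\label{main2}
For every $Q$ the relations
\[ u_iu_X=u_Xu_i\qquad(X\text{ an $i$-balanced word}) \]
hold in $\CA_0(Q)$. If $Q$ is reversible, they are defining relations both for the algebra $\CA_0(Q)$ and for the monoid $\CM(Q)$.
\end{mtheom}

Theorem \ref{main2} consists of theorems \ref{commute} and \ref{reversible}. Theorem \ref{main1} is proved in section \ref{classification}.

\section{Relations in the Composition Algebra}

Here $Q$ is arbitrary. Fix a vertex $i$, put $u=u_i$, and let $L$ and $R$ be left and right multiplication by $u$. Congruences are taken modulo $q\CA_q(Q)$. For $p,r\ge0$ set
\[ \Delta_{p,r}(z,z')=(z-z')\prod_{s=1}^p(z-q^sz')\prod_{s=1}^r(z'-q^sz). \]
Its zeros are the lines $z=q^sz'$ with $-r\le s\le p$. We say that $y\in\CA_q(Q)$ has \textbf{type} $(p,r)$ if $\Delta_{p,r}(L,R)y=0$.

For $j\ne i$ the generator $u_j$ has type $(p,r)=(a_{ij},a_{ji})$. Indeed, the quantum Serre relation in $U^+$ reads $\prod_{k=0}^{p+r}(L-v^{p+r-2k}R)\theta_j=0$, and removing the twist replaces $L$ and $R$ by $v^{-p}L$ and $v^{-r}R$, up to an overall scalar.

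At $q=0$ the polynomial $\Delta_{p,r}$ becomes $z^pz'^r(z-z')$. So for $y$ of type $(p,r)$,
\begin{equation}\label{move}
u^{a+1}yu^b\equiv u^ayu^{b+1}\qquad(a\ge p,\ b\ge r).
\end{equation}

The next lemma is an integral version of the Clebsch-Gordan rule.

\begin{lmm}\label{fusion}
Let $y$ and $y'$ have types $(p,r)$ and $(p',r')$, and let $0\le c\le\min\{r,p'\}$. Then $yu^cy'$ is congruent to an element of type $(p+p'-c,\,r+r'-c)$.
\end{lmm}
\begin{proof}
Over $\Q(q)$ the plane curves $\Delta_{p,r}(z_0,z_1)=0$ and $\Delta_{p',r'}(z_1,z_2)=0$ meet transversally in the points
\[ P_{s,t}=(q^s:1:q^{-t}),\qquad -r\le s\le p,\quad -r'\le t\le p'. \]
Call $P_{s,t}$ bad if $s+t\notin[-(r+r'-c),\,p+p'-c]$. We construct a form $f\in\mathbb Z[q][z_0,z_1,z_2]$ of degree $c$ which vanishes at the bad points and reduces to $z_1^c$ at $q=0$.

For $c=0$ no point is bad and we take $f=1$. For $c>0$ let $g$ be the form belonging to the parameters $(p,r-1)$, $(p'-1,r')$ and $c-1$. The interval is the same for these parameters. Put
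\begin{align*}
f_1&=(z_1-q^rz_0)(z_1-q^{p'}z_2)\,g(z_0,z_1,z_2),\\
f_2&=(z_0-q^pz_1)(z_2-q^{r'}z_1)\,g(qz_0,z_1,qz_2).
\end{align*}
Let $P_{s,t}$ be bad. If $s=-r$ or $t=p'$, a linear factor of $f_1$ vanishes there, and otherwise $g$ does. If $s=p$ or $t=-r'$, a linear factor of $f_2$ vanishes there, and otherwise $g$ vanishes at $P_{s+1,t-1}$. Thus $f_1$ and $f_2$ vanish at all bad points. Setting $z_1=0$ shows that
\[ f=\bigl(f_1-q^{r+p'-c+1}f_2\bigr)/z_1 \]
is a polynomial. Since $r,p'\ge c\ge1$, it reduces to $z_1^c$.

Now $\Delta_{p+p'-c,\,r+r'-c}(z_0,z_2)f$ vanishes at every $P_{s,t}$. By M. Noether's theorem it lies, over $\Q(q)$, in the ideal generated by the equations of the two curves. This ideal is killed by the linear map $z_0^az_1^bz_2^e\mapsto u^ayu^by'u^e$. As $\CA_q(Q)$ is torsion-free, the image of $f$ has the required type, and it is congruent to $yu^cy'$.
\end{proof}

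\begin{theom}\label{commute}
If $X$ is $i$-balanced, then $u_iu_X=u_Xu_i$ in $\CA_0(Q)$.
\end{theom}
\begin{proof}
We prove more generally that $uy\equiv yu$ for $y=u^{c_0}y_1u^{c_1}\cdots y_nu^{c_n}$, whenever $y_k$ has type $(p_k,r_k)$ and
\begin{equation}\label{balance}
c_0+\dots+c_{k-1}\ge p_1+\dots+p_k,\qquad c_k+\dots+c_n\ge r_k+\dots+r_n
\end{equation}
for $1\le k\le n$. The element $u_X$ is of this form, the $y_k$ being its letters other than $i$.

We use induction on $n$. The case $n=0$ is trivial and $n=1$ is \eqref{move}. Let $n\ge2$. If $c_1>r_1$, use \eqref{move} to replace $(c_0,c_1)$ by $(c_0+c_1-r_1,r_1)$. Next let $k\ge2$ be minimal with $c_k\ge r_k$, which exists since $c_n\ge r_n$. Then $c_{k-1}\le r_{k-1}$. If $c_{k-1}>p_k$, use \eqref{move} to replace $(c_{k-1},c_k)$ by $(p_k,c_{k-1}+c_k-p_k)$. Each replacement lowers only one of the sums in \eqref{balance}, and the inequality for this sum follows from the neighbouring one. So \eqref{balance} is preserved.

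We now have $c_{k-1}\le\min\{r_{k-1},p_k\}$. By lemma \ref{fusion} we may replace $y_{k-1}u^{c_{k-1}}y_k$ by a single element of type $(p_{k-1}+p_k-c_{k-1},\,r_{k-1}+r_k-c_{k-1})$. The inequalities for the shorter product are among those in \eqref{balance}, and the induction hypothesis applies.
\end{proof}

\section{Reversible Case}

\subsection{The Cycle of Length Two}
First consider the quiver with two vertices and one arrow in each direction. We regard $V$ as $\mathbb Z/2$-graded. A representation is then an odd endomorphism $x$, and $\g$ consists of the even endomorphisms. Let $\mathfrak n$ be the algebra of endomorphisms sending each $F_{k-1}$ into $F_k$, so that $E_w$ is its odd part. There are finitely many nilpotent orbits, so $\A_w$ has a dense open orbit $\mathcal O$.

\begin{lmm}\label{twocycle}
Let $x\in E_w\cap\mathcal O$ and $g\in\g$. Suppose that $[g,x]-\eta\in E_w$ for an odd endomorphism $\eta$ with $\eta x=0$. Then $gx\in E_w$.
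\end{lmm}
\begin{proof}
Since $E_w\cap\mathcal O$ is open in $E_w$, we have $E_w\subset[\g,x]$. Moreover $E_w$ is its own orthogonal complement for the trace form on odd endomorphisms. It therefore suffices to show that $\tr(gx[h,x])=0$ for all $h\in\g$ with $[h,x]\in E_w$.

This trace equals $-\tr(h[g,x]x)$, so it depends on $g$ only through $[g,x]x$. We may thus replace $g$ by an element whose commutator with $x$ is $[g,x]-\eta$, and assume $[g,x]\in E_w$. Expanding gives
\[ 2\tr(gx[h,x])=\tr([g,x][h,x])+\tr(x^2[g,h]). \]
The first summand is zero, both factors being in $\mathfrak n$.

Let $\mathcal O'$ be the $\GL(V)$-orbit of $x^2$. The second summand is the value of the Kirillov-Kostant form of $\mathcal O'$ on $[g,x^2]$ and $[h,x^2]$. These are the images of the tangent vectors $[g,x]$ and $[h,x]$ under the squaring map $E_w\cap\mathcal O\to\mathcal O'$. This map takes values in $\mathfrak n\cap\mathcal O'$, which is Lagrangian \cite[Theorem 3.3.7]{CG}, and subvarieties of isotropic varieties are isotropic \cite[Proposition 1.3.30]{CG}. Hence the form pulls back to zero.
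\end{proof}

\subsection{Defining Relations}
Let $Q$ be reversible and let $\sim$ be the congruence on words generated by $iX\sim Xi$ for $i$-balanced $X$. By theorem \ref{commute} and proposition \ref{phi}, $w\sim w'$ implies $\A_w=\A_{w'}$.

Let $\A\in\CM(Q)$ and let $i$ be a vertex. For a smooth point $x\in\A$, let $\Theta_i(x)$ be the space of all $\phi\in V_i^*$ such that
\begin{itemize}
\item $\phi x_\beta=0$ for every arrow $\beta$ ending at $i$, and
\item for every arrow $\alpha\colon i\to j$ and every $\xi\in V_j$, the element of $\Rep(d)$ with component $\xi\otimes\phi$ at $\alpha$ and zero elsewhere lies in $T_x\A$.
\end{itemize}
This is the kernel of a map of vector bundles. It has constant dimension $t_i(\A)$ on a dense open $\GL_d$-stable subset $\A^\circ$ of the smooth locus.

Suppose that $\A=\A_w$, that $w$ begins with $i^a$, and that $x\in E_w\cap\A^\circ$. Since $E_w\subset T_x\A$, we have
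\begin{equation}\label{top}
e_1^*,\dots,e_a^*\in\Theta_i(x).
\end{equation}
In particular $a\le t_i(\A)$. This bound can be attained using only $\sim$.

\begin{propn}\label{front}
Every word $w$ is equivalent to a word beginning with $i^t$, where $t=t_i(\A_w)$.
\end{propn}
\begin{proof}
Suppose that $w$ begins with exactly $a<t$ letters $i$. It is enough to increase $a$. For $x\in E_w$ consider the maps
\[ \psi_k\colon\bigoplus_{\beta\colon j\to i}(V/F_k)_j\rightarrow(V/F_k)_i \]
induced by the $x_\beta$. Choose $x\in E_w\cap\A_w^\circ$ such that every $\psi_k$ has the largest possible rank and $T_x\A_w=E_w+[\g,x]$. The latter holds for general $x$ by generic smoothness of $\GL_d\times E_w\to\A_w$.

Take $\phi\in\Theta_i(x)$ outside the span of $e_1^*,\dots,e_a^*$. Let $l$ be maximal with $i_l=i$ and $\phi(e_l)\ne0$, and normalise $\phi(e_l)=1$. Then $l>a$. Write $w=XiY$ with $X=i_1\cdots i_{l-1}$. We claim that $X$ is $i$-balanced. This gives $w\sim iXY$, which begins with $a+1$ letters $i$.

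Choose arbitrary vectors $\xi_\alpha\in V_j$ for the arrows $\alpha\colon i\to j$. Let $\eta\in\Rep(d)$ have components $\xi_\alpha\otimes\phi$ at these arrows and zero elsewhere. Since $\eta\in T_x\A_w$, there is a $g\in\g$ with $[g,x]-\eta\in E_w$. For each $\alpha\colon i\to j$ choose an arrow $\beta\colon j\to i$ and restrict to the cycle formed by $\alpha$ and $\beta$. Restriction maps $E_w$ onto the corresponding space for the cycle, so we may assume that $x$ was chosen with all these restrictions in the dense orbits. As $\phi x_\beta=0$, lemma \ref{twocycle} applies and yields $g_jx_\alpha e_l\in F_l$. Evaluating $g_jx_\alpha-x_\alpha g_i-\eta_\alpha$ at $e_l$ now gives
\[ \xi_\alpha\equiv-x_\alpha(g_ie_l)\pmod{F_l} \]
for all $\alpha$ simultaneously. Hence $(V/F_k)_i\to\bigoplus_{\alpha\colon i\to j}(V/F_k)_j$ is surjective for each $k<l$. Comparing dimensions, $\langle\epsilon_i,|i_1\cdots i_k|\rangle\ge0$.

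On the other hand $\phi\psi_l=0$, so the row of $\psi_l$ belonging to $e_l$ is a combination of the other rows. These other rows form the matrix of $\psi_{l-1}$. The entries of the row of $e_l$ are free coordinates on $E_w$. If $\psi_{l-1}$ were not injective, we could therefore raise the rank of $\psi_l$ by changing this row, contrary to the choice of $x$. So $\psi_{l-1}$ is injective. Restricting it to the subrepresentation $F_k/F_{l-1}$ gives $\langle|i_{k+1}\cdots i_{l-1}|,\epsilon_i\rangle\ge0$. This proves the claim.
\end{proof}

\begin{theom}\label{reversible}
If $Q$ is reversible, then $\A_w=\A_{w'}$ if and only if $w\sim w'$. Consequently $\Phi$ is an isomorphism, and the relations of theorem \ref{commute} define both $\CA_0(Q)$ and $\CM(Q)$.
\end{theom}
\begin{proof}
Let $\A=\A_w=\A_{w'}$. We use induction on the length of $w$, the empty word being trivial. Let $i$ be the first letter of $w$, so that $t=t_i(\A)\ge1$. By proposition \ref{front} we may assume $w=i^tw_1$ and $w'=i^tw_1'$.

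Let $x\in\A^\circ$. By \eqref{top} and equivariance, the term $F_t$ of any flag of $x$ of type $w$ or $w'$ is the annihilator of $\Theta_i(x)$. Thus for $x\in E_w\cap\A^\circ$ the restriction of $x$ to the standard $F_t$ lies in $\A_{w_1'}$. Restriction maps $E_w$ onto $E_{w_1}$, so $\A_{w_1}\subset\A_{w_1'}$. By symmetry equality holds. By induction $w_1\sim w_1'$, and so $w\sim w'$.

We have shown that the composite of the surjections
\[ \Q[\text{words}/{\sim}]\rightarrow\CA_0(Q)\rightarrow\Q\CM(Q) \]
is bijective. Hence both maps are.
\end{proof}

\section{Disconnected Quiver Flag Varieties}

We say that $Q$ has \textbf{connected flags} if, for every word $w$, the variety $\Fl_w(x)$ is connected for general $x\in E_w$. The general fibre of $\pi_w$ over its image is smooth, so this is condition (5) of theorem \ref{main1}. We use two standard facts.

\begin{itemize}
\item[(T)] For an acyclic extended Dynkin quiver with minimal imaginary root $\delta$, the general representation of dimension vector $2m\delta$ is a direct sum of $2m$ pairwise non-isomorphic regular simples of dimension vector $\delta$ \cite{Ka,Ri2}. A subrepresentation of dimension vector $m\delta$ has defect zero, hence is regular, hence is the sum of $m$ of these summands.
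\item[(R)] Let $N_\bullet$ be an increasing flag in a vector space, with jumps $b_k$. Among the endomorphisms $T$ with $TN_k\subset N_{k-1}$, those whose Jordan type is conjugate to the partition formed by the $b_k$ are an open subset, the Richardson elements. For such a $T$, the flag $N_\bullet$ is the only flag with these jumps satisfying $TN_k\subset N_{k-1}$ \cite{He}.
\end{itemize}

\subsection{Reductions}
If $a\to b$ is the only arrow joining $a$ and $b$, we can contract it, that is, delete it and identify its ends. For Hall algebras this operation was studied by Y. Li \cite{Li}.

\begin{lmm}\label{reduce}
Having connected flags passes to full subquivers, to the opposite quiver and to contractions.
\end{lmm}
\begin{proof}
The first statement is clear and the second follows by duality. Let $Q'$ arise by contracting $\alpha\colon a\to b$ to a vertex $c$. Given a word $w'$ for $Q'$, form $w$ by replacing each $c$ with $ab$. For general $x\in E_w$ the map $x_\alpha$ is invertible. Using it to identify $V_b$ with $V_a$ gives a point $x'\in E_{w'}$, and every point of $E_{w'}$ arises in this way. The subrepresentations of $x'$ are the subrepresentations of $x$ with equal dimensions at $a$ and $b$. Each factor $S_c$ becomes a uniserial factor with top $S_a$ and socle $S_b$. Hence $\Fl_w(x)\cong\Fl_{w'}(x')$.
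\end{proof}

\begin{lmm}\label{acyclic}
A connected acyclic quiver with connected flags is Dynkin.
\end{lmm}
\begin{proof}
Otherwise it has a full subquiver which is extended Dynkin or consists of $n\ge2$ parallel arrows. Let $w(d)$ be the word $\prod_i i^{d_i}$, ordered so that all arrows point to the right. Every representation of dimension vector $d$ has a flag of this type. So $\Fl_{w(e)w(d)}(x)$ maps onto the variety of subrepresentations of $x$ of dimension vector $d$.

In the extended Dynkin case take $d=e=\delta$ and apply (T). For $n$ parallel arrows take $d=(1,n-1)$ and $e=(1,1)$. A line $\C\xi$ at the source extends to such a subrepresentation exactly when $\det(x_1\xi,\dots,x_n\xi)=0$. For general $x$ this holds for exactly $n$ lines.
\end{proof}

\subsection{Three Vertices}

\begin{propn}\label{three}
Let $Q$ have vertices $0,1,2$ with $a_{01}=1$, $a_{10}=0$ and $a_{12},a_{21}\ge1$, the numbers $a_{02}$ and $a_{20}$ being arbitrary. Then $Q$ does not have connected flags.
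\end{propn}

The idea is to let the arrows between $1$ and $2$ produce two flags in a subquotient of $V_1$, while the arrow $\alpha\colon0\to1$ produces one further subspace. Together they form a representation of $\widetilde E_7$.

\begin{proof}
Put $p=a_{12}$, $s=a_{20}$, $t=a_{02}$ and $r=a_{21}+s$. Let $m=(pr)^3$ and let $b_0$ be a large multiple of $m$. The equations
\[ rb_k=pb_{k-1}+2m,\qquad pb_{-k}=rb_{1-k}+2m\qquad(k=1,2,3) \]
define integers $b_{-3},\dots,b_3$, which we may assume to be at least $2m$. Then $sb_k\le(r-1)b_k\le pb_{k-1}$ for $k=1,2,3$. Set
\begin{gather*}
c_k=pb_{k-1}+m,\qquad c_{-k}=rb_{1-k}+m\qquad(k=1,\dots,4),\\
n=2m+pb_0+(p+t-s)(b_1+b_2+b_3).
\end{gather*}
Let $B_k$ be the word $2^{b_k}0^{sb_k}$ and let
\begin{multline*}
w=0^n\,1^{c_4}B_3\,1^{c_3}B_2\,1^{c_2}B_1\,1^{c_1}\,0^{2m}B_0\\
1^{c_{-1}}B_{-1}\,1^{c_{-2}}B_{-2}\,1^{c_{-3}}B_{-3}\,1^{c_{-4}}.
\end{multline*}

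The terms of a flag of type $w$ correspond to the suffixes of $w$. Let $P_k\subset V_0$, $U_k\subset V_1$ and $N_k\subset V_2$ be the components of the term for the suffix starting with $B_k$, and put $N_{-4}=0$. Let $P$, with $P_0\subset P\subset P_1$, be the component at $0$ for the suffix starting with the middle block $0^{2m}$. The arrows have to act as follows:
\begin{equation}\label{chains}
\begin{gathered}
N_k\to U_k,\qquad N_k\to P_k,\qquad P_k\to U_k,\qquad P\to U_0,\\
U_k\to N_{k-1},\qquad P_k\to N_{k-1},\qquad P\to N_0.
\end{gathered}
\end{equation}
Conversely, increasing chains of subspaces of the right dimensions satisfying \eqref{chains} can be refined to a flag of type $w$.

\medskip\noindent\textit{Step 1. For general $x\in E_w$, every flag of type $w$ has the standard $N_\bullet$.}
Let $T$ be the composite of one arrow $2\to1$ and one arrow $1\to2$. Every flag satisfies $TN_k\subset N_{k-1}$. By (R) it suffices to find one $x\in E_w$ for which $T$ is a Richardson element. We use the usual line diagram, see \cite{BHRR}. Number the basis vectors of the block $2^{b_k}$ as $f_{k,1},\dots,f_{k,b_k}$. Send $f_{k,j}$ to $f_{l,j}$, where $l<k$ is maximal with $b_l\ge j$, and to zero if there is no such $l$. This map has the required Jordan type.

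To realise it as $T$, we route the links $f_{k,j}\mapsto f_{l,j}$ through distinct letters $1$ lying between $B_k$ and $B_l$. If $r\ge2$, use the block of ones following $B_k$, whose length is $rb_k\pm m\ge b_k$. If $p\ge2$, we can instead use the last block of ones before $B_l$, whose length is $pb_l\pm m\ge b_l$. If $p=r=1$, then $b_{\pm k}=b_0+2mk$. For $k=1,2,3$ there are $b_{k-1}$ links from $B_k$ to $B_{k-1}$, equally many from $B_{1-k}$ to $B_{-k}$, and $2m$ links from $B_k$ to $B_{-k}$. The first two kinds leave $m$ unused letters in each of $1^{c_k}$ and $1^{c_{-k}}$, and these serve for the third kind.

From now on $N_\bullet$ is the standard flag.

\medskip\noindent\textit{Step 2. The representation of $\widetilde E_7$.}
For $x\in E_w$ let $\rho\colon V_2^r\to V_1$ be given by the $r$ paths $2\to1$ and $2\to0\to1$. Let $\sigma\colon V_1\to V_2^p$ and $\tau\colon V_2^s\to V_0$ be given by the arrows. Define
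\[ I_k=\rho(N_k^r),\qquad Z_k=\sigma^{-1}(N_{k-1}^p),\qquad J_k=\tau(N_k^s). \]
Let $H\subset V_0$ consist of the vectors sent into $Z_0$ by $x_\alpha$ and into $N_0$ by all arrows $0\to2$. By \eqref{chains} every flag with the standard $N_\bullet$ satisfies
\begin{equation}\label{between}
I_k\subset U_k\subset Z_k,\qquad J_0\subset P\subset H.
\end{equation}
Consider the following conditions on $x$.
\begin{enumerate}
\item[(a)] $\rho$ is injective and $\sigma$ is surjective.
\item[(b)] $I_k+Z_0=Z_k$ and $I_0\cap Z_{-k}=I_{-k}$ for $k=1,2,3$.
\item[(c)] $\dim H/J_0=4m$ and $H\cap J_3=J_0$.
\end{enumerate}
Under (a) the map $\tau$ is injective, and $\dim H/J_0\ge4m$ by the choice of $n$. Taken in order, the conditions therefore say that certain maps have maximal rank, and they define an open subset of $E_w$. On this subset put
\[ W=Z_0/I_0,\qquad W_k=(I_k\cap Z_0)/I_0,\qquad W'_k=(Z_{-k}+I_0)/I_0. \]
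Then $\dim W=8m$, and (b) gives
\begin{align*}
\dim W_k&=\sum_{l=1}^k(rb_l-pb_{l-1})=2mk,\\
\dim W/W'_k&=\sum_{l=1}^k(pb_{-l}-rb_{1-l})=2mk.
\end{align*}
So the diagram
\[ W_1\subset W_2\subset W_3\subset W\supset W'_1\supset W'_2\supset W'_3,\qquad H/J_0\xrightarrow{x_\alpha}W \]
is a representation $M_x$ of $\widetilde E_7$ of dimension vector $2m\delta$, varying algebraically with $x$.

Let $\Omega$ be a non-empty open invariant set of representations of this dimension vector which decompose as in (T), have all maps injective, and satisfy $W=W_k\oplus W'_k$ for $k=1,2,3$. Our last open condition is
\begin{enumerate}
\item[(d)] $M_x\in\Omega$.
\end{enumerate}

\medskip\noindent\textit{Step 3. Some, and hence general, $x\in E_w$ satisfies (a)--(d).}
Take $M\in\Omega$ and write $M=M^+\oplus M^-$ with both summands of dimension vector $m\delta$. The two flags in $M^\pm$ are opposite. They split its central space as $Y_{\pm1}\oplus\dots\oplus Y_{\pm4}$ with $\dim Y_l=m$, in such a way that the flags of $M$ are
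\[ W_k=\bigoplus_{|l|\le k}Y_l,\qquad W'_k=\bigoplus_{|l|>k}Y_l. \]
Let $H^\pm$ be the space of $M^\pm$ on the short arm. It has dimension $2m$.

Let $C_k$ be the space of the block $2^{b_k}$, and write the space of the block $1^{c_l}$ as $D_l\oplus Y_l$. Define $\rho$ and $\sigma$ as direct sums of isomorphisms
\begin{align*}
\rho&\colon C_{1-k}^r\to D_{-k},&\sigma&\colon D_k\to C_{k-1}^p&&(k=1,\dots,4),\\
\rho&\colon C_k^r\to D_k\oplus Y_k\oplus Y_{-k},&\sigma&\colon D_{-k}\oplus Y_k\oplus Y_{-k}\to C_{-k}^p&&(k=1,2,3),
\end{align*}
with $\sigma$ zero on $D_{-4}\oplus Y_4\oplus Y_{-4}$. For $k=1,2,3$ we require that the $s$ copies of $C_k$ belonging to paths through $0$ go into $D_k$. This is possible since $sb_k\le pb_{k-1}$.

The space of the block $0^{sb_k}$ is $C_k^s$, with $\tau$ the identity and $x_\alpha$ as prescribed by $\rho$. The space of the middle block $0^{2m}$ is $H^-$. The space of $0^n$ is
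\[ H^+\oplus(C_1\oplus C_2\oplus C_3)^t\oplus D, \]
where $D$ is a complement of $x_\alpha(C_1^s\oplus C_2^s\oplus C_3^s)$ in $D_1\oplus\dots\oplus D_4$. The map $x_\alpha$ is given by $M$ on $H^\pm$, is the inclusion on $D$, and is zero on the middle summand. The arrows $0\to2$ act as the $t$ projections on the middle summand and as zero elsewhere.

Every arrow maps each block into later blocks, so $x\in E_w$. Condition (a) is clear. We have $I_0=D_{-1}\oplus\dots\oplus D_{-4}$ and $Z_0=I_0\oplus\bigoplus_lY_l$, and for $k=1,2,3$
\begin{align*}
I_k&=I_0\oplus W_k\oplus D_1\oplus\dots\oplus D_k,& Z_k&=Z_0\oplus D_1\oplus\dots\oplus D_k,\\
I_{-k}&=D_{-k-1}\oplus\dots\oplus D_{-4},& Z_{-k}&=I_{-k}\oplus W'_k.
\end{align*}
Moreover $H=J_0\oplus H^+\oplus H^-$. Hence (b) and (c) hold, and $M_x\cong M$.

\medskip\noindent\textit{Step 4. The flags of a general $x$.}
Let $x$ satisfy step 1 and (a)--(d). For a subspace $I_0\subset U\subset Z_0$ put $\bar U=U/I_0$. By (b) and the modular law, for $k=1,2,3$,
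\begin{equation}\label{dims}
\begin{aligned}
\dim(U+I_k)/U&=p(b_0+\dots+b_{k-1})+\dim(\bar U+W_k)/\bar U,\\
\dim U/(U\cap Z_{-k})&=r(b_0+\dots+b_{1-k})+\dim\bar U/(\bar U\cap W'_k).
\end{aligned}
\end{equation}

Take a flag of type $w$ and let $U=U_0$, so that $\dim\bar U=4m$. By \eqref{between} we have $U+I_k\subset U_k$ and $U_{-k}\subset U\cap Z_{-k}$. The left hand sides of \eqref{dims} are therefore at most $c_1+\dots+c_k$ and $c_{-1}+\dots+c_{-k}$. This means
\[ \dim\bar U\cap W_k\ge km,\qquad\dim\bar U\cap W'_k\ge(4-k)m. \]
In addition the $2m$-dimensional subspace $P/J_0$ of $H/J_0$ maps into $\bar U$. Thus $\bar U$ is the central space of a subrepresentation of $M_x$ of dimension vector $m\delta$. By (T) there are exactly $\binom{2m}{m}$ such subrepresentations. They are direct summands, and their central spaces are distinct.

Conversely take one of these summands, with central space $U/I_0$ and with $P/J_0$ on the short arm. Both inequalities above are then equalities. Put $U_0=U$, put $P_k=J_k$ for $k\le0$, and for $k=1,2,3$ put
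\[ U_k=U+I_k,\qquad U_{-k}=U\cap Z_{-k},\qquad P_k=P+J_k. \]
These spaces have the right dimensions by \eqref{dims} and (c), and they satisfy \eqref{between}. The spaces $J_k$ are sent into $I_k$ by $x_\alpha$ and, since $x\in E_w$, into $N_{k-1}$ by the arrows $0\to2$. Together with $x_\alpha P\subset U$ this gives \eqref{chains}.

The morphism which sends a point of $\Fl_w(x)$ to $U_0$ therefore takes exactly $\binom{2m}{m}\ge2$ values, and $\Fl_w(x)$ is disconnected.
\end{proof}

\subsection{Classification}\label{classification}

\begin{theom}\label{list}
A connected quiver with connected flags is a Dynkin quiver, an oriented cycle or reversible.
\end{theom}
\begin{proof}
Call a pair of adjacent vertices two-way if there are arrows in both directions, and one-way otherwise. By lemmas \ref{reduce} and \ref{acyclic}, a one-way pair is joined by a single arrow.

If both kinds of pair occur, then by connectedness some vertex belongs to one of each kind. This gives a full subquiver which is as in proposition \ref{three}, or opposite to such a quiver, a contradiction. If all pairs are two-way, the quiver is reversible.

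Suppose that all pairs are one-way. If the quiver is acyclic, it is Dynkin by lemma \ref{acyclic}. Otherwise let $C$ be a shortest oriented cycle. It has length at least three and is a full subquiver, since a chord would give a shorter oriented cycle. If $C$ is not the whole quiver, choose a vertex $0$ outside $C$ adjacent to a vertex $1$ of $C$. In the full subquiver on $C$ and $0$, contract the path $C\setminus\{1\}$ to a single vertex $2$. The result, or its opposite, is as in proposition \ref{three}. This contradicts lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
Conditions (1) and (3) are equivalent by proposition \ref{phi}, and (3) implies (4).

Suppose that (5) fails for the word $w$. On a dense open subset of $\A_w$, the sheaf $\pi_{w*}\overline\Q_\ell$ is then a semisimple local system of rank at least two. Its space of global sections is one-dimensional, because $\RepFl(w)$ is irreducible. So it has a non-constant simple summand, whose intersection complex belongs to $\B$. Thus (4) implies (5).

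By lemma \ref{reduce} and theorem \ref{list}, (5) implies (2).

Assume (2). The numbers $|\B_d|$ and $|\CM(Q)_d|$ are multiplicative over connected components, so we may assume that $Q$ is connected. For Dynkin quivers and oriented cycles, (1) is due to \cite{Re1} and \cite[Theorem 1]{Wo}. For reversible quivers it is theorem \ref{reversible}.
\end{proof}

\subsection{Example}
Take two vertices joined by three arrows. If all three point the same way, then $\Phi$ has a kernel. If two go from $1$ to $2$ and one goes back, the Kac-Moody algebra is the same, but $\Phi$ is an isomorphism. The canonical basis of this hyperbolic algebra is then indexed by the words in $1$ and $2$ modulo $\sim$. For instance the words $1121$ and $1112121$ are $1$-balanced, and the first gives the Serre relation at $q=0$.

For the wild quivers outside our list, proposition \ref{phi} expresses the dimension of the kernel of $\Phi$ in terms of the canonical basis. We do not obtain explicit generators of the kernel, such as S. Wolf found in the extended Dynkin case.

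\begin{thebibliography}{BHRR}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BHRR]{BHRR} T. Br\"ustle, L. Hille, C. M. Ringel and G. R\"ohrle, \textit{The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory 2 (1999).
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \textit{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[DD]{DD} B. Deng and J. Du, \textit{Monomial bases for quantum affine $\mathfrak{sl}_n$}, Adv. Math. 191 (2005).
\bibitem[DDM]{DDM} B. Deng, J. Du and A. Mah, \textit{Generic extensions and composition monoids of cyclic quivers}, Contemp. Math. 602 (2013).
\bibitem[Gr]{Gr} J. A. Green, \textit{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. 120 (1995).
\bibitem[He]{He} W. Hesselink, \textit{Polarizations in the classical groups}, Math. Z. 160 (1978).
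\bibitem[Hu]{Hu} A. Hubery, \textit{The composition algebra and the composition monoid of the Kronecker quiver}, J. London Math. Soc. 72 (2005).
\bibitem[Ka]{Ka} V. Kac, \textit{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem[Li]{Li} Y. Li, \textit{Quantum groups and edge contractions}, arXiv:2308.16306.
\bibitem[Lu1]{Lu1} G. Lusztig, \textit{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem[Lu2]{Lu2} G. Lusztig, \textit{Affine quivers and canonical bases}, Publ. Math. IH\'ES 76 (1992).
\bibitem[Lu3]{Lu3} G. Lusztig, \textit{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Re1]{Re1} M. Reineke, \textit{Generic extensions and multiplicative bases of quantum groups at $q=0$}, Represent. Theory 5 (2001).
\bibitem[Re2]{Re2} M. Reineke, \textit{The monoid of families of quiver representations}, Proc. London Math. Soc. 84 (2002).
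\bibitem[Ri1]{Ri1} C. M. Ringel, \textit{Hall algebras and quantum groups}, Invent. Math. 101 (1990).
\bibitem[Ri2]{Ri2} C. M. Ringel, \textit{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.
\bibitem[Wo]{Wo} S. Wolf, \textit{The Hall algebra and the composition monoid}, Dissertation, Paderborn, 2009, arXiv:0907.1106.
\end{thebibliography}
\end{document}
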